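\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Pairs of matrices with dense orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be $\R$ or $\C$. A theorem of Javaheri gives conditions on a lower
triangular matrix $A$ and a diagonal matrix $B$ under which the products of
$n$ factors $B^kA^l$, with all exponents as large as one wishes, carry any
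$p\in\K^n$ with $p_1\ne0$ to a dense set. We give a short, self-contained
proof of the full statement. We write $B^kA^l$ as a diagonal matrix times a
unitriangular matrix that converges as $l\to\infty$. Each step of the
induction is then a forward substitution, and the growth estimates, block
matrix computations and slope lemma of the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A continuous linear operator on a topological vector space is called
\emph{hypercyclic} when one of its orbits is dense. Such operators exist on
all separable Banach spaces of infinite dimension, by theorems of
Ansari~\cite{Ans} and Bernal-Gonz\'alez~\cite{Ber}, but not on $\R^n$ or
$\C^n$ (see Rolewicz~\cite{Rol}). A dense orbit in finite dimension thus
requires at least two matrices.

\begin{definition}
Let $\K$ be $\R$ or $\C$. A semigroup $\Gamma$ of $n\times n$ matrices over
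$\K$ is \emph{hypercyclic} if there is a vector $p$ whose orbit
$\Gamma p=\{Tp:T\in\Gamma\}$ is dense in $\K^n$.
\end{definition}

Commuting matrices were studied first, by Feldman~\cite{Fel} and then by
Costakis, Hadjiloucas and Manoussos~\cite{CHM}. For them the least number of
generators of a hypercyclic semigroup grows linearly with $n$, and on $\C^n$
it equals $n+1$ (see \cite{AM,Shk}). Javaheri~\cite{J1} discovered that two
non-commuting matrices are enough in every dimension, and that one can take
one of them triangular and the other diagonal. He later found pairs that
generate a dense semigroup of all matrices~\cite{J2}, and $(n+1)$-tuples that
generate a dense semigroup of triangular matrices~\cite{J3}. Those results
concern other generators and do not contain the theorem of \cite{J1}. The
simplest proof of that theorem known to us is the one in the October 2026
revision of \cite{J1}, to which all our references point. The purpose of this
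note is to give a simpler one.

\subsection*{Notation}
We keep the conventions of \cite{J1}. The entries of a matrix $A$ are
$A_{jm}$, its diagonal entries are abbreviated to $A_j$, and the coordinates
of a column vector $x$ in the standard basis $e_1,\dots,e_n$ are $x_j$. The
set $\N$ contains $0$, and $\cl$ denotes closure. \emph{Unitriangular} means
lower triangular with all diagonal entries equal to $1$.

\begin{definition}
Numbers $b,a\in\K$ with $|b|<|a|$ form a \emph{generating pair} $(b,a)$ when
the products $b^ka^l$, $k,l\in\N$, are dense in $\K$. This forces
$0<|b|<1<|a|$. The \emph{slope} of the pair is $\ln|b|/\ln|a|$. The notation
$(b,a)\prec(b',a')$ means that both pairs are generating and that the first
has the smaller slope.
\end{definition}

\subsection*{Main result}

\begin{theorem}[{Javaheri \cite[Theorem~1.3]{J1}}]\label{thm:main}
Consider a lower triangular matrix $A$ and a diagonal matrix $B$, both of size
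$n\times n$ over $\K$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\begin{equation}\label{eq:diag}
0<|B_n|<\dots<|B_1|<1<|A_1|<\dots<|A_n|,
\end{equation}
and the following $n$ pairs are generating and ordered as shown:
\begin{equation}\label{eq:chain}
(B_n/B_1,A_n/A_1)\prec\dots\prec(B_2/B_1,A_2/A_1)\prec(B_1,A_1).
\end{equation}
\item The solution $u$ of $Au=A_1u$, $u_1=1$, has no zero coordinate.
\end{enumerate}
If $p\in\K^n$, $p_1\ne0$ and $N\in\N$, then
\[
W^{(N)}(p)=\bigl\{B^{k_n}A^{l_n}\cdots B^{k_1}A^{l_1}p:\ k_i,l_i\ge N\bigr\}
\]
is dense in $\K^n$. So, a fortiori, is the orbit of $p$ under the semigroup
generated by $A$ and $B$.
\end{theorem}

In \cite{J1}, condition (ii) is also phrased in terms of the first column of
$X^{-1}$, where $X=A_1^{-1}A-I+e_1e_1^T$. As observed there, this column is
$u$, because $X$ is triangular with non-zero diagonal entries and $Xu=e_1$.
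Vectors with $p_1=0$ never leave the hyperplane $x_1=0$, so the theorem
describes all vectors with dense orbit. For matrices that satisfy (i) and
(ii), see \cite[Proposition~5.1]{J1}.

Our proof keeps Javaheri's induction, in which $s$ factors $B^kA^l$ fill out
the span of $e_1,\dots,e_s$, and changes the analysis of a single factor. If
$D$ is the diagonal part of $A$, the substitution $x=A^{-l}D^lw$ turns
$B^kA^lx$ into $B^kD^lw$. So in the variable $w$ the factor is diagonal, and
the substitution itself has an invertible limit as $l\to\infty$.
Section~\ref{sec:gen} treats the diagonal matrix, Section~\ref{sec:tri} treats
the substitution, and Section~\ref{sec:proof} combines them. These sections
use no outside results. Section~\ref{sec:remarks} compares the two proofs and
records the sources of the ingredients.

\section{Generating pairs}\label{sec:gen}

From now on $A$ and $B$ are as in Theorem~\ref{thm:main}. Put
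$(b_1,a_1)=(B_1,A_1)$ and $(b_j,a_j)=(B_j/B_1,A_j/A_1)$ for $j\ge2$. By
\eqref{eq:chain}, the slopes $\sigma_j$ of these pairs satisfy
$\sigma_1>\dots>\sigma_n$. For $k,l\in\N$ let
\[
r_j=r_j(k,l)=b_j^{\,k}a_j^{\,l}\ne0 .
\]

\begin{lemma}\label{lem:scalar}
Let $1\le s\le n$, $t\in\K\setminus\{0\}$ and $N\in\N$. There is a sequence of
pairs $(k,l)$, with $k,l\ge N$ and $k,l\to\infty$, along which
\[
|r_j|\to\infty\quad(j<s),\qquad r_s\to t,\qquad r_j\to0\quad(j>s).
\]
\end{lemma}

\begin{proof}
The set $\{r_s(k,l):k,l\ge M\}$ is dense in $\K$, since it is $(b_sa_s)^M$
times a dense set. So for each integer $M>N$ we can choose $k,l\ge M$ with
$|r_s-t|<1/M$. Now
\[
\frac{\ln|r_j|}{\ln|a_j|}=\sigma_jk+l
=\frac{\ln|r_s|}{\ln|a_s|}+(\sigma_j-\sigma_s)k .
\]
On the right, the first term converges because $t\ne0$. The second tends to
$+\infty$ for $j<s$ and to $-\infty$ for $j>s$. As $\ln|a_j|>0$, the lemma
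follows.
\end{proof}

\section{A lemma on triangular matrices}\label{sec:tri}

Let $D=\diag(A_1,\dots,A_n)$ and $R_l=A^{-l}D^l$. The matrix $R_l$ is
unitriangular, and $B^kA^lR_l=B^kD^l$. In other words,
\begin{equation}\label{eq:key}
B^kA^lR_lw=r_1\,(w_1,\ r_2w_2,\ \dots,\ r_nw_n)^T\qquad(w\in\K^n).
\end{equation}

\begin{lemma}\label{lem:matrix}
As $l\to\infty$, $R_l$ converges to a unitriangular matrix $P$ whose first
column is $u$.
\end{lemma}

\begin{proof}
For each $m$, the equation $Av=A_mv$ has a unique solution with
$v_1=\dots=v_{m-1}=0$ and $v_m=1$. Indeed, its first $m$ rows hold
automatically, and row $j>m$ determines $v_j$ from the earlier coordinates
because $A_j\ne A_m$. These solutions are the columns of a unitriangular
matrix $P$ with $Pe_1=u$ and $A=PDP^{-1}$. Hence
\[
R_l=P\,(D^{-l}P^{-1}D^l).
\]
The matrix in parentheses is unitriangular, and for $j>m$ its $(j,m)$ entry
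$(A_m/A_j)^l(P^{-1})_{jm}$ tends to $0$ by \eqref{eq:diag}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $W_0=\{p\}$ and $W_s=\{B^kA^lx:\ x\in W_{s-1},\ k,l\ge N\}$, so that
$W_n=W^{(N)}(p)$. Let $V_s$ be the span of $e_1,\dots,e_s$. We show
inductively that
\[
V_s\subseteq\cl(W_s)\qquad(1\le s\le n).
\]
It suffices to treat vectors $y\in V_s$ with $y_1y_s\ne0$, as they are dense
in $V_s$. Fix such a $y$. All limits below are taken along the sequence that
Lemma~\ref{lem:scalar} provides for $s$, $N$ and the indicated $t$.

\smallskip
\emph{Base case $s=1$.} Take $t=y_1/p_1$ and $w=R_l^{-1}p$. Then $w_1=p_1$,
and $w\to P^{-1}p$ by Lemma~\ref{lem:matrix}. Since $r_1\to t$ and $r_j\to0$
for $j>1$, formula \eqref{eq:key} gives $B^kA^lp\to tp_1e_1=y$.

\smallskip
\emph{Inductive step.} Let $2\le s\le n$ and suppose that
$V_{s-1}\subseteq\cl(W_{s-1})$. Take $t=-y_s/(u_sy_1)$, which is allowed by
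(ii). For each $(k,l)$ define $w\in\K^n$ by
\[
w_1=y_1,\qquad w_j=\frac{y_j}{r_j}\quad(1<j<s),\qquad
w_j=-\sum_{m<j}(R_l)_{jm}w_m\quad(j\ge s).
\]
The last rule says that $(R_lw)_j=0$ for $j\ge s$. Hence $x=r_1^{-1}R_lw$ lies
in $V_{s-1}\subseteq\cl(W_{s-1})$. By \eqref{eq:key} and the continuity of
$B^kA^l$,
\begin{equation}\label{eq:point}
B^kA^lx=(y_1,\dots,y_{s-1},\ r_sw_s,\dots,r_nw_n)^T\in\cl(W_s).
\end{equation}

For $1<j<s$ we have $|r_j|\to\infty$, so $w_j\to0$. Since $R_l\to P$, the last
rule now shows that $w_s\to-P_{s1}y_1=-u_sy_1$, and then that
$w_{s+1},\dots,w_n$ converge, one after another. Therefore
$r_sw_s\to-tu_sy_1=y_s$, while $r_jw_j\to0$ for $j>s$. The points
\eqref{eq:point} thus tend to $y$, and so $y\in\cl(W_s)$. This completes the
induction, and $\cl(W_n)=V_n=\K^n$.
\qed

\section{Further remarks}\label{sec:remarks}

\subsection*{Comparison with the original proof}
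The inductive step of \cite{J1} approximates $y$ by the same points
\eqref{eq:point}, but computes them differently. It represents the image of a
coordinate subspace under $B^kA^l$ as the graph of a rectangular matrix, whose
entries involve sums of products of entries of $A^l$ and $A^{-l}$. One entry
is evaluated by a cancellation identity and a limit formula
\cite[Lemma~3.3]{J1}. The others are estimated by growth bounds for $A^l$ and
$A^{-l}$ \cite[Lemma~3.2]{J1}. Those estimates bring in the pairs
$(B_j/B_m,A_j/A_m)$ for all $j>m$, and the base case brings in the pairs
$(B_j,A_j)$. A convexity argument \cite[Lemma~3.4]{J1} is then required to
compare their slopes.

Here only the $n$ pairs of the hypothesis occur, and
Lemma~\ref{lem:matrix} is all that we need to know about the powers of $A$.
The saving comes from using the expansion $|r_j|\to\infty$ for $j<s$ along
with the contraction for $j>s$. Expansion lets us reach $y_2,\dots,y_{s-1}$
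with coordinates $w_j$ that tend to $0$. The whole vector $w$ then converges,
and no error terms are left to estimate.

\subsection*{Sources of the ingredients}
The inductive statement and the choice of $t$ are taken from \cite{J1}, and
the logarithmic identity in Lemma~\ref{lem:scalar} is a two-sided form of
\cite[Lemma~3.1]{J1}. Two further devices appear in \cite{J3}. Large exponents
are obtained by multiplying a dense set by a power of a generator in the proof
of \cite[Lemma~3.3]{J3}, which also takes subsequential limits of diagonal
matrices times powers of $A$. The unitriangular diagonalization of $A$ is used
in \cite[Lemma~3.1]{J3} to derive growth bounds. These two devices would
shorten Lemmas~2.1 and~3.2 of \cite{J1}, as far as the main theorem needs
them, but would leave its inductive step and its slope lemma as they are.
Finally, driving a unitriangular matrix to the identity by conjugation with
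powers of a diagonal matrix is classical. It underlies Wilkinson's proof of
the convergence of the LR and QR algorithms~\cite{Wil}.

\subsection*{The order of the diagonal entries}
We never compared $|B_2|,\dots,|B_n|$ with one another, and we compared
$|A_2|,\dots,|A_n|$ only in Lemma~\ref{lem:matrix}. Suppose that all non-zero
off-diagonal entries of $A$ are in its first column. Then we may take $P$ with
columns $u,e_2,\dots,e_n$, so that $P^{-1}=I-(u-e_1)e_1^T$ and only the
quotients $A_1/A_j$ enter the proof of that lemma. For such $A$, the theorem
therefore holds with \eqref{eq:diag} weakened to
\[
0<|B_j|<|B_1|<1<|A_1|<|A_j|\qquad(2\le j\le n).
\]

\end{document}
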